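\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\nP}{{\mathbf P}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\ub}{{\underline b}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\jD}{\langle D\rangle}

\begin{document}

\title{Capillary water waves with constant vorticity via velocity averaging}
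\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wan's theorem that two-dimensional gravity-capillary water waves with infinite depth and constant vorticity are locally well-posed in $\mathcal H^s(\mathbb R)$ for $s>\frac54$. The quarter derivative gained over the energy method comes from the $L^2$ velocity averaging lemma, applied to the modulus of a wave packet transform. No para-composition, parametrix or stationary phase argument is needed. The only outside input is the textbook calculus of paraproducts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study a two-dimensional ideal fluid of infinite depth, lying below a free curve $\Gamma_t$ and subject to gravity $g\ge0$ and surface tension $\sigma>0$. Its velocity and pressure satisfy
\[
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=-\nabla p-g\mathbf e_2,\qquad \operatorname{div}\mathbf u=0 .
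\]
The curve moves with the fluid, and $p=-\sigma\kappa$ on $\Gamma_t$, where $\kappa$ is the curvature. The vorticity is constant, so $\mathbf u$ is the sum of an irrotational field and a horizontal shear of slope $\gamma\in\R$. Wan \cite{Wan} proved that this problem is locally well-posed a quarter of a derivative below the Sobolev regularity that makes the velocity Lipschitz. Our purpose is to give a simpler proof of that theorem.

\subsection{The equations in holomorphic coordinates}
Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and put $\nP=\frac12(I-iH)$ and $\bar\nP=I-\nP$. A function is called \emph{holomorphic} if its spectrum lies in $(-\infty,0]$. For real $f$, the holomorphic function with imaginary part $f$ is $2i\nP f$.

We use the formulation of \cite{HIT,IT-cap,IT-vort}. The surface is parametrized by $\alpha+W(t,\alpha)$, the trace of a conformal map defined on the lower half-plane. The unknowns are $\W=W_\alpha$ and the complex velocity $R$ of the irrotational field. Both are holomorphic, and the pair is measured in $\cH^s=H^{s+\frac12}\times H^s$. Set
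\begin{gather*}
y=\Im W,\qquad Y=\frac{\W}{1+\W},\qquad \kappa=\Im\frac{\W_\alpha}{|1+\W|(1+\W)},\\
b=2\Re\nP[R(1-\bar Y)],\qquad \ub=b+\gamma\big(y-\Im\nP[W\bar Y]\big),\\
a=i\big(\bar\nP[\bar RR_\alpha]-\nP[R\bar R_\alpha]\big),\qquad N=2\Re\nP[W\bar R_\alpha-\bar\W R].
\end{gather*}
The water wave system is
\begin{equation}\label{e:WR}
\left\{
\begin{aligned}
&\W_t+\big(\ub(1+\W)\big)_\alpha=\bar R_\alpha+\gamma\Im\W,\\
&R_t+\ub R_\alpha+i\gamma R-i\frac{g\W-a}{1+\W}-\frac{2\sigma\nP\kappa_\alpha}{1+\W}
=\frac{i\gamma}2\,\frac{R\W+\bar R\W+N}{1+\W}.
\end{aligned}\right.
\end{equation}
This is \cite[(1.4)]{Wan}, with the auxiliary function $\underline M$ expressed through $\ub_\alpha$.

Two conventions are needed for \eqref{e:WR} to have a meaning. First, $\W$ is \emph{nondegenerate}: the holomorphic extension of $1+\W$ has no zero in the closed lower half-plane. This is the conformality of the coordinates, and it makes $Y$ holomorphic.

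Second, the undifferentiated function $W$ occurs in \eqref{e:WR}, and for general data in $\cH^s$ it may be unbounded. We read $\nP[W\bar f]$, for holomorphic $f$, as the commutator $[\nP,W]\bar f$, which depends on $W$ only through $\W$ (Lemma~\ref{l:comm}). The height $y$ is a continuous function of $(t,\alpha)$ with $y_\alpha=\Im\W$. Its constant of integration is governed by the kinematic condition
\begin{equation}\label{e:y}
y_t+\ub y_\alpha+\Im R=0,
\end{equation}
which is the imaginary part of \cite[(3.1)]{Wan}. We regard \eqref{e:y} as part of the system. The data thus include a number $y_0(0)$. Changing it only translates the solution at constant speed.

\subsection{Earlier work}
For irrotational waves, Alazard, Burq and Zuily \cite{ABZ1} reached the regularity $s>\frac32$ by paradifferential energy estimates. Strichartz estimates were proved by Christianson, Hur and Staffilani \cite{CHS} and by Alazard, Burq and Zuily \cite{ABZ2}. De Poyferr\'e and Nguyen \cite{PN1,PN2} lowered the threshold to $\frac{27}{20}$, and Nguyen \cite{Nguyen} lowered it to $\frac54$ by developing a global version of Alinhac's para-composition. Ai \cite{Ai} used a wave packet parametrix, which works in every dimension and gives $\frac97$ here. Wan \cite{Wan2} reached $s>1$ by normal forms and modified energies, for irrotational data that are small in a H\"older norm.

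With constant vorticity, Ifrim and Tataru \cite{IT-vort} treated the case $\sigma=0$. For $\sigma>0$ on the line, the theorem below is due to Wan \cite[Theorem 1.3]{Wan}, and we know of no other proof. That proof reduces \eqref{e:WR} to a scalar equation using Wahl\'en's variables and a symmetrizer with a subprincipal term. It then imports the para-composition theorem and the $L^4_tL^\infty_x$ Strichartz estimate of \cite{Nguyen}, and outlines the Cauchy theory with the help of a further Strichartz estimate for differences.

\subsection{The main result}
We write $C^r_*$ for the Zygmund spaces.

\begin{theorem}\label{t:main}
Let $s>\frac54$, $0<\epsilon<s-\frac54$ and $A_0\ge1$. There is $T>0$ with the following property. Let $(\W_0,R_0)$ be holomorphic, with $\W_0$ nondegenerate and
\[
\|(\W_0,R_0)\|_{\cH^s(\R)}\le A_0,\qquad |1+\W_0|\ge A_0^{-1},
\]
and let $y_0$ be any primitive of $\Im\W_0$.
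\begin{enumerate}
\item \emph{Existence.} The system \eqref{e:WR} has a solution with these data in
\[
C([0,T];\cH^s)\cap L^2\big([0,T];C_*^{\frac32+\epsilon}\times C_*^{1+\epsilon}\big).
\]
If the data lie in every $\cH^m$, then the solution lies in every $C([0,T];\cH^m)$.
\item \emph{Continuous dependence.} The map $(\W_0,R_0,y_0(0))\mapsto(\W,R)$ is continuous from this subset of $\cH^s\times\R$ to $C([0,T];\cH^s)$.
\item \emph{Uniqueness.} The solution is unique in $C([0,T];\cH^s)\cap L^1([0,T];C_*^{\frac32+\epsilon'}\times C_*^{1+\epsilon'})$ for each $0<\epsilon'\le\epsilon$. In particular, it is unique in $C([0,T];\cH^s)$ if $s>\frac32$.
\end{enumerate}
\end{theorem}

By (1) and (2), used with $2A_0$ in place of $A_0$, each solution is the unique limit of regular solutions. So Theorem~\ref{t:main} contains all the assertions of \cite[Theorem 1.3]{Wan}. It also gives a uniqueness class when $s\le\frac32$.

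The main simplification is in the dispersive estimate. The energy method needs only integrability in time of the H\"older norms, so we prove an $L^2_tL^\infty_x$ bound. We neither use nor recover the $L^4_t$ bound of \cite{Wan,Nguyen}. For the $L^2_t$ bound, oscillations can be ignored. We split a wave of frequency $\lambda$ into pieces of frequency width $\lambda^{1/2}$. In arclength coordinates, the \emph{modulus} of each piece is transported with its group velocity, up to an acceptable error. The wave is bounded by the sum of these moduli, which is a velocity average. The averaging lemma gains half a derivative, and in one dimension this is almost an $L^\infty$ bound.

The rest of the proof is shortened as well. The capillary term is polynomial in $q=(1+\W)^{-1/2}$ and $\bar q$, so a few product rules give the paralinearization and the difference bounds together. The symmetrizer is an explicit invertible product. A single iteration then constructs the rough solutions directly.

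Several ingredients are borrowed. Paradifferential symmetrization, with powers of the principal symbol as weights, comes from \cite{ABZ1}, and its tame form from \cite{PN1,Wan}. The variable $q$ and the form \eqref{e:Dy} of the momentum equation go back to Dyachenko's formulation \cite{Dya,DDLZ}. The weight $1-Y$ on $W$ appears in \cite{AIT}, and flows of paradifferential operators serve as invertible changes of unknown in \cite{BD}. Arclength flattens the dispersion in \cite{AM,CHS,ABZ2}. Wave packet transforms are used to pass to transport equations in \cite{Tataru,Ai}. The averaging lemma is due to Golse, Lions, Perthame and Sentis \cite{GLPS}, and our proof of it follows the commutator method of Jabin, Lin and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL}. The summation in Section~\ref{s:cauchy} is a form of the Bona--Smith and frequency envelope arguments, see \cite{IT-primer}. We do not know of an earlier use of the averaging lemma in place of a parametrix for water waves.

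Section~\ref{s:prelim} sets up the product rules. Section~\ref{s:reduction} paralinearizes and symmetrizes the system. Section~\ref{s:linear} proves the two linear estimates, and Section~\ref{s:cauchy} proves Theorem~\ref{t:main}.

\section{Paradifferential estimates and bounds for the auxiliary functions}\label{s:prelim}

\subsection{Notation}
Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $D=-i\pa$, $P_{\le k}=\chi(2^{-k}D)$, $P_0=P_{\le0}$ and $P_k=P_{\le k}-P_{\le k-1}$ for $k\ge1$. Then $\|f\|_{C^r_*}=\sup_k2^{kr}\|P_kf\|_{L^\infty}$. An operator has \emph{order $r$ and norm $O(M)$} if it maps $H^{k+r}$ to $H^k$ with norm at most $C_kM$ for every real $k$. We write $L^pX$ for $L^p([0,T];X)$, and always take $T\le1$.

Products are decomposed as $pf=T_pf+T_fp+\Pi(p,f)$, where
\[
T_pf=\sum_{k\ge3}P_{\le k-3}p\,P_kf,\qquad \Pi(p,f)=\sum_{|j-k|\le2}P_jp\,P_kf.
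\]
Note that $T_f1=0$ and $\Pi(1,f)=f-T_1f=P_{\le2}f$. The operator $T_p$ commutes with $\nP$. Hence
\begin{equation}\label{e:hankel}
\nP[f\bar p]=T_{\bar p}f+\nP\Pi(\bar p,f)\qquad\text{for holomorphic }f,p.
\end{equation}
On real functions we use $\sT_p=T_{\Re p}+T_{\Im p}H$. It satisfies $\sT_p\Im f=\Im T_pf$ for holomorphic $f$, so it obeys the same bounds and composition rules as $T_p$.

\subsection{Paradifferential estimates}
We use the following facts from \cite[Chapter 2]{BCD}. The operator $T_p$ is bounded on every $H^r$ and $C^r_*$, with norm $O(\|p\|_{L^\infty})$. For real $r,\rho$,
\begin{align}
\|T_pf\|_{H^{r+\min(\rho,0)}}&\lesssim\min\big\{\|p\|_{C_*^{\rho+\epsilon}}\|f\|_{H^r},\ \|p\|_{H^\rho}\|f\|_{C_*^{r+\epsilon}}\big\},\label{e:T}\\
\|\Pi(p,f)\|_{H^{r+\rho}}&\lesssim\|p\|_{C_*^{\rho+\epsilon}}\|f\|_{H^r}\qquad\text{if }r+\rho\ge0.\label{e:Pi}
\end{align}
If $p$ and $f$ are both holomorphic, then \eqref{e:Pi} holds for all $r,\rho$, because frequencies of the same sign cannot cancel. For $Z=H^r$ or $C^r_*$ with $r>0$, and for smooth $F$ with $F(0)=0$,
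\[
\|pf\|_Z\lesssim\|p\|_Z\|f\|_{L^\infty}+\|p\|_{L^\infty}\|f\|_Z,\qquad \|F(f)\|_Z\le C(\|f\|_{L^\infty})\|f\|_Z .
\]
Also $H^1\cdot H^r\subset H^r$ for $|r|\le1$. From the symbolic calculus we need only these cases.

\begin{lemma}[{\cite[Chapter 6]{Met}}]\label{l:calc}
Let $0<\rho\le\frac32$ and $p,\tilde p\in W^{\rho,\infty}$. Let $\psi$ be smooth, with $|\psi^{(n)}(\xi)|\lesssim_n\langle\xi\rangle^{r-n}$ for all $n$.
\begin{enumerate}
\item $T_pT_{\tilde p}-T_{p\tilde p}$ has order $-\rho$ and norm $O(\|p\|_{W^{\rho,\infty}}\|\tilde p\|_{L^\infty}+\|p\|_{L^\infty}\|\tilde p\|_{W^{\rho,\infty}})$.
\item $T_p^*-T_{\bar p}$ has order $-\rho$. The commutator $[\psi(D),T_p]$ has order $r-\rho$ if $\rho\le1$, and $[\psi(D),T_p]+iT_{p_\alpha}\psi'(D)$ has order $r-\rho$ if $\rho>1$. These norms are $O(\|p\|_{W^{\rho,\infty}})$.
\end{enumerate}
\end{lemma}

The commutator $[\nP,\varphi]f$ is the bilinear multiplier acting on $(\varphi_\alpha,f)$ with symbol
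\[
\frac{1_{\xi+\eta<0}-1_{\eta<0}}{i\xi}.
\]
We take this as its definition whenever $\varphi_\alpha,f\in L^2$.

\begin{lemma}\label{l:comm}
We have $\|[\nP,\varphi]f\|_{L^\infty}\lesssim\|\varphi_\alpha\|_{L^2}\|f\|_{L^2}$. Moreover, $\pa[\nP,\varphi]f$ and $[\nP,\varphi]f_\alpha$ satisfy every estimate in the spaces $H^r$ that holds for the product $\varphi_\alpha f$.
\end{lemma}

\begin{proof}
The symbol vanishes unless $|\eta|\le|\xi|$ and $|\xi+\eta|\le|\xi|$. Hardy's inequality therefore bounds the $L^1$ norm of the Fourier transform of $[\nP,\varphi]f$ as claimed. The other two expressions have symbols bounded by $1$, and $H^r$ norms depend only on the modulus of the Fourier transform.
\end{proof}

\subsection{Bounds for the auxiliary functions}
We first remove the part of $y$ that may not decay. Let $h_0=P_0y_0$ and $\Phi_t(\alpha)=\alpha+\gamma th_0(\alpha)$. Take $T$ so small that $T|\gamma|\|h_0'\|_{L^\infty}\le\frac12$, and set
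\begin{equation}\label{e:h}
h(t)=h_0\circ\Phi_t^{-1},\qquad\text{so that}\qquad h_\alpha(t)=\frac{h_0'}{1+\gamma th_0'}\circ\Phi_t^{-1}.
\end{equation}
Then $h_\alpha\in C([0,T];H^k)$ for every $k$, with bounds depending only on $k$ and $A_0$. In particular $h$ grows at most like $|\alpha|^{1/2}$. We write
\[
\dot f=f_t+\gamma hf_\alpha
\]
for the derivative along $\Phi_t$. Thus $\dot h=0$. (A reader interested only in $W_0\in L^2$ may take $h=0$ throughout, and let the constants depend on $\|W_0\|_{L^2}$.)

Our unknown is the real pair
\[
u=(z,v)=(y-h,\Im R)\in X^m:=H^{m+\frac32}\times H^m ,
\]
whose norm is denoted by $\|u\|_m$. Conversely, $(h,u)$ determines $y=h+z$, $\W=2i\nP y_\alpha$ and $R=2i\nP v$. Since $\dot y=\dot z$, we have
\[
\dot\W=2i\nP(\pa\dot z-\gamma h_\alpha y_\alpha)-2i\gamma[\nP,h]y_{\alpha\alpha}.
\]
To justify this for unbounded $h$, first multiply $y_\alpha$ by $\chi(\alpha/n)$, and note that $h\,\pa\chi(\alpha/n)\to0$ uniformly. By Lemma~\ref{l:comm},
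\begin{equation}\label{e:Wdot}
\|\dot\W\|_{L^\infty}\lesssim\|\dot z\|_{L^2\cap C_*^{1+\epsilon}}+\|h_\alpha\|_{H^1}\|y_\alpha\|_{H^1}.
\end{equation}

Fix a constant $A$. At a given time, we call $(h,u)$ a \emph{state} if $\|u\|_s\le A$, $\W$ is nondegenerate and $|1+\W|\ge A^{-1}$. From now on, implicit constants may depend on $A_0$, $A$, the physical parameters and the regularity indices. The control norm is
\[
\cB=1+\|z\|_{C_*^{5/2+\epsilon}}+\|v\|_{C_*^{1+\epsilon}}\approx1+\|\W\|_{C_*^{3/2+\epsilon}}+\|R\|_{C_*^{1+\epsilon}}.
\]
When two states are compared, $\delta f$ is the difference of the two values of a quantity $f$, $\cB$ is the sum of the two control norms, and
\[
d=\|\delta u\|_{-1/2}+\|\delta h_\alpha\|_{H^2}.
\]

\begin{definition}
A function $f$ determined by the state belongs to $\cE^k$ if
\[
\|f\|_{H^{m+k}}\lesssim\cB(1+\|u\|_m)\quad\text{for all }m\ge s,\qquad \|\delta f\|_{H^{k-1/2}}\lesssim\cB d .
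\]
It belongs to $\cS^k$ if these bounds hold without the factor $\cB$, and $\|f\|_{C_*^{k+1+\epsilon}}\lesssim\cB$.
\end{definition}

Thus $\cS^k\subset\cE^k$, and $R\in\cS^0$, $\W\in\cS^{1/2}$, $z\in\cS^{3/2}$, $h_\alpha\in\cS^{5/2}$. The classes decrease as $k$ grows. They are preserved by $\nP$ and by conjugation, and $\pa$ lowers $k$ by one. If $f$ is in one of them, then $P_{\le2}f$ is in all of them.

\begin{lemma}[Product rules]\label{l:rules}
Let $p\in\cS^j$ and $f\in\cS^k$.
\begin{enumerate}
\item[(a)] $\cS^0$ and $\cS^{1/2}$ are algebras, and $\cS^0\cdot\cE^0\subset\cE^0$. A paraproduct with coefficient in $\mathbb C+\cS^0$ preserves every class.
\item[(b)] $T_pf\in\cE^{\min(k,\,j+k+1)}$.
\item[(c)] $\Pi(p,f)\in\cE^{j+k+1}$ if $j+k\ge-\frac12$, or if $p$ and $f$ are holomorphic.
\item[(d)] If $j\in\{0,\frac12\}$ and $p_1,p_2\in\mathbb C+\cS^j$, then $(T_{p_1}T_{p_2}-T_{p_1p_2})f\in\cE^{j+k+1}$.
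\end{enumerate}
\end{lemma}

\begin{proof}
The difference of a multilinear expression is a sum of terms in which $\delta$ falls on one factor. Part (a) follows from the product estimates above and from
\[
\|T_{\delta p}f\|_{H^{k-1/2}}\lesssim\|\delta p\|_{H^{-1/2}}\|f\|_{C_*^{k+\epsilon}}\lesssim\|\delta p\|_{H^{-1/2}}\|f\|_{H^{s+k}}.
\]
For (b), apply the first bound in \eqref{e:T}, with $\rho=j+1$, to $T_pf$ and $T_p\delta f$. The second bound gives
\begin{equation}\label{e:dcoef}
\|T_{\delta p}f\|_{H^{k+1+\min(j-1/2,\,0)}}\lesssim\cB d,
\end{equation}
which is at least as strong as required. For (c), use \eqref{e:Pi}, putting the factor without $\delta$ in the Zygmund space. For (d), use Lemma~\ref{l:calc} with $\rho=j+1$, unless $\delta$ falls on a coefficient. In that case \eqref{e:dcoef} bounds each term separately.
\end{proof}

Let $\Lambda=\log(1+\W)$ be the branch that vanishes at infinity. It is holomorphic, by nondegeneracy. Put
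\[
q=e^{-\Lambda/2},\qquad c=|q|^2=|1+\W|^{-1}.
\]
Then $q^2=1-Y$ and $\kappa=c\,\Im\Lambda_\alpha=i(\bar qq_\alpha-q\bar q_\alpha)$. We split the advection velocity as $\ub=\ell+b^\sharp$, where
\[
\ell=P_0(\ub-b),\qquad \beta=(I-P_0)(\ub-b),\qquad b^\sharp=b+\beta,\qquad \tilde\ell=\ell-\gamma h .
\]

\begin{lemma}\label{l:aux}
For real $j,k$, the functions $\Lambda$ and $q^j\bar q^k-1$ belong to $\cS^{1/2}$. Moreover $b\in\cS^0$, $\beta\in\cS^1\cap\cE^{3/2}$ and $N\in\cE^0$. Finally, $\|\tilde\ell\|_{W^{n,\infty}}\lesssim1$ for every $n$, and $\|\delta\tilde\ell\|_{W^{1,\infty}}\lesssim d$.
\end{lemma}

\begin{proof}
We have $\Lambda=2\nP\log|1+\W|$. The bounds for $\Lambda$ and its exponentials follow from the composition estimate. Their differences are measured in $L^2$, where the mean value theorem suffices. Rule (a) then gives $b\in\cS^0$.

Let $\varphi=\Im[\nP,W]\bar Y$, so that $\ub-b=\gamma(y-\varphi)$. By Lemma~\ref{l:comm},
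\[
\|\varphi\|_{L^\infty}\lesssim1,\qquad \|\varphi_\alpha\|_{H^{m+1/2}}\lesssim1+\|u\|_m,\qquad \|\delta\varphi\|_{L^\infty}+\|\delta\varphi_\alpha\|_{L^2}\lesssim d .
\]
Together with $H^{s+3/2}\subset C_*^{2+\epsilon}$, this proves the claims for $\beta$ and for $\tilde\ell=\gamma P_0(z-\varphi)-\gamma(I-P_0)h$. By the same lemma, $N$ obeys the Sobolev bounds of the product $\W R$.
\end{proof}

\section{Paralinearization and symmetrization of the system}\label{s:reduction}

\subsection{Paralinearization}
Define
\[
\cD=\partial_t+\ell\pa+T_{b^\sharp}\pa,\qquad
\cL=\begin{pmatrix}0&\sT_{\bar q^2/q^2}\\ \sigma\sT_{q^2\bar q}\,\pa^2\,\sT_{q^3}|D|&0\end{pmatrix},\qquad
\cM=\tilde\ell\pa+T_{b^\sharp}\pa+\cL,
\]
so that $(\cD+\cL)u=\dot u+\cM u$.

\begin{proposition}\label{p:para}
For a time-dependent state, \eqref{e:WR}--\eqref{e:y} is equivalent to
\begin{equation}\label{e:para}
\dot u+\cM u=G,
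\end{equation}
where $G$ is determined by the state and
\begin{equation}\label{e:G}
\|G\|_m\lesssim\cB(1+\|u\|_m)\quad(m\ge s),\qquad \|\delta G\|_{-1/2}+\|(\delta\cM)u\|_{-1/2}\lesssim\cB d .
\end{equation}
In the last term, $u$ may come from either of the two states.
\end{proposition}

\begin{proof}
We rewrite \eqref{e:y} and the imaginary part of the equation for $R$ as \eqref{e:para}, with $G\in\cE^{3/2}\times\cE^0$. The letters (a)--(d) refer to Lemma~\ref{l:rules}.

\emph{Step 1: the kinematic equation.} Since $\dot h=0$, equation \eqref{e:y} reads
\[
z_t+\ell z_\alpha+\tilde\ell h_\alpha+b^\sharp y_\alpha+v=0 .
\]
We work modulo $\cE^{3/2}$, which contains $\tilde\ell h_\alpha$, $h_\alpha$ and $\beta$. By (c) and \eqref{e:hankel},
\[
b^\sharp y_\alpha\equiv T_{b^\sharp}z_\alpha+T_{y_\alpha}b,\qquad b\equiv\Im(2iT_{\bar q^2}R).
\]
Now $2iy_\alpha=q^{-2}-\bar q^{-2}$, so $1+2iy_\alpha\bar q^2=\bar q^2/q^2$. By (d), $v+T_{y_\alpha}b\equiv\sT_{\bar q^2/q^2}v$. This gives the first row of \eqref{e:para}.

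\emph{Step 2: the momentum equation.} Introduce the holomorphic functions
\[
F=b-q^2\bar R=\nP[\bar q^2R-q^2\bar R]\in\cS^0,\qquad \Theta=\nP\big[|R|^2-2\sigma\kappa\big].
\]
Since $\bar RR_\alpha+ia=\pa\nP|R|^2$, the equation for $R$ is
\begin{equation}\label{e:Dy}
R_t+\ell R_\alpha+(\beta+F)R_\alpha+q^2\Theta_\alpha=igY-i\gamma R+\tfrac{i\gamma}2\big((R+\bar R)Y+q^2N\big).
\end{equation}
We now work modulo $\cE^0$, which contains the right-hand side. By (b) and (c), $(\beta+F)R_\alpha\equiv T_{\beta+F}R_\alpha$. Here we used that $\beta\in\cS^1$ and that $F$ is holomorphic. Next, \eqref{e:hankel} and (c) give
\[
\Theta-T_{\bar R}R+2i\sigma(T_{\bar q}q_\alpha-T_{\bar q_\alpha}q)\in\cE^1 .
\]
On differentiating, the two terms $T_{\bar q_\alpha}q_\alpha$ cancel, while $T_{\bar R_\alpha}R$ and $T_{\bar q_{\alpha\alpha}}q$ lie in $\cE^0$ by (b). Hence
\[
\Theta_\alpha\equiv T_{\bar R}R_\alpha-2i\sigma T_{\bar q}q_{\alpha\alpha}.
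\]
The right-hand side is holomorphic and belongs to $\cS^{-3/2}$. By (b) and (c), multiplying it by $q^2$ is the same as applying $T_{q^2}$, modulo $\cE^0$. Using (a), (d) and $b^\sharp=\beta+F+q^2\bar R$, we turn \eqref{e:Dy} into
\begin{equation}\label{e:Rq}
\cD R-2i\sigma T_{q^2\bar q}\,q_{\alpha\alpha}\in\cE^0 .
\end{equation}

It remains to express $q$ through $z$. Expanding both products in $q\cdot q\cdot(1+\W)=1$ and using (c), we get $T_{q^2}\W+2T_{q^{-2}}T_qq\in\cE^2$. Apply $T_q$ and use (d). With $w=2i\nP z$ we have $\W-w_\alpha=2i\nP h_\alpha\in\cE^2$, and so
\[
2(q-1)+T_{q^3}w_\alpha\in\cE^2 .
\]
Insert this in \eqref{e:Rq}, use $iw_\alpha=|D|w$, and take imaginary parts. This gives the second row of \eqref{e:para}.

The bounds for $G$ and $\delta G$ are the definition of $\cE^{3/2}\times\cE^0$. The bound for $(\delta\cM)u$ follows from Lemma~\ref{l:aux} for $\delta\tilde\ell$, and from \eqref{e:dcoef} for the other coefficients, with $j=0$ for $b^\sharp$ and $j=\frac12$ for those of $\cL$.

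\emph{Step 3: the real parts.} Finally we check that \eqref{e:para} implies all of \eqref{e:WR}. For any state, the expressions that \eqref{e:WR} prescribes for $\W_t$ and $R_t$ have spectrum in $(-\infty,0]$. Indeed, suppose first that $W\in L^2$, and let $\zeta=R-\frac{i\gamma}2W$. Then $\ub=2\Re\nP[\zeta\bar q^2]$, so $\ub(1+\W)-\bar\zeta$ is holomorphic. The claim follows from this and the identities
\[
\bar R+\gamma y=\bar\zeta-\tfrac{i\gamma}2W,\qquad \bar\nP\big[\bar\zeta R_\alpha+ia-\tfrac{i\gamma}2(\bar R\W+N)\big]=0 .
\]
Adding a constant to $y$ preserves the claim. The general case follows by Lemma~\ref{l:comm}, on approximating $\W$ by functions with spectrum away from $0$ and keeping $y(0)$ fixed.

If \eqref{e:para} holds, then the residuals of the two equations in \eqref{e:WR} are real and have spectrum in $(-\infty,0]$. After integration against a test function of $t$, they are therefore polynomials in $\alpha$. They also lie in $H^{-1}+\langle\alpha\rangle^{1/2}L^2$, so they vanish.
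\end{proof}

\subsection{Symmetrization}
In this subsection and in Section~\ref{s:linear}, the coefficients of $\cD$ and $\cL$ come from a given time-dependent state with
\[
\cB^*:=\cB+\|\dot\W\|_{L^\infty}\in L^1([0,T]).
\]
For $p=q^j\bar q^k$ let $\log p=-\frac12(j\Lambda+k\bar\Lambda)$ and $E_p=\exp(\sT_{\log p})$. This operator has inverse $E_{1/p}$, and its norm on $H^r$ or $C^r_*$ is at most $\exp(C\|\Lambda\|_{L^\infty})$, with $C=C(j,k,r)$. For $m\in\R$ define
\[
\cQ_m=\begin{pmatrix}\sqrt\sigma\,E_{c^m}\jD^{m+\frac32}E_{q^2}&0\\0&E_{c^{m-3/2}}\jD^mE_{\bar q^2}\end{pmatrix},\qquad L=\sqrt\sigma\,T_{c^m}\jD^{\frac32}T_{c^{3/2-m}} .
\]
Then $\cQ_m$ is an isomorphism from $X^{m+k}$ onto $H^k\times H^k$ for every $k$.

\begin{proposition}\label{p:sym}
For every $m\in\R$,
\[
\cQ_m(\cD+\cL)\cQ_m^{-1}=\cD+\begin{pmatrix}0&L\\-L^*&0\end{pmatrix}+\mathcal R,
\]
where $\mathcal R$ has order $0$ and norm $O(\cB^*)$.
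\end{proposition}

\begin{proof}
\emph{The transport part.} If $\Psi$ is the convolution with a kernel $k$, then
\[
[\ell\pa,\Psi]f(\alpha)=\int\big(\ell(\alpha)-\ell(\alpha')\big)k(\alpha-\alpha')f'(\alpha')\,d\alpha'.
\]
After an integration by parts, this is bounded on $L^2$ and $L^\infty$ by $\|\ell_\alpha\|_{L^\infty}(\|k\|_{L^1}+\|\alpha k'\|_{L^1})$, and $\|\ell_\alpha\|_{L^\infty}\lesssim1$. Apply this to each dyadic multiplier in $\jD^r$ and in $\sT_{\log p}$. Multiplication by $\ell$ moves frequencies by at most $2$, so the resulting pieces are almost orthogonal. Also,
\[
(\partial_t+\ell\pa)\Lambda=q^2\dot\W+\tilde\ell\Lambda_\alpha=O(\cB^*)\quad\text{in }L^\infty .
\]
For $T_{b^\sharp}\pa$ use Lemma~\ref{l:calc} with $\rho=1$. We find that $[\cD,\jD^r]$ has order $r$ and $[\cD,\sT_{\log p}]$ has order $0$, both with norm $O(\cB^*)$. The latter bound passes to $[\cD,E_p]$ through the exponential series. Thus $\cQ_m\cD\cQ_m^{-1}-\cD$ has order $0$ and norm $O(\cB^*)$.

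\emph{The dispersive part.} For two operators of order $r$, write $\sim$ if their difference has order $r-\frac32$ and norm $O(\cB)$. We have $E_p\sim\sT_p$, by Lemma~\ref{l:calc} and integration over $0\le\tau\le1$ of
\[
\frac d{d\tau}\big(E_{p^{1-\tau}}\sT_{p^\tau}\big)=E_{p^{1-\tau}}\big(\sT_{p^\tau\log p}-\sT_{\log p}\sT_{p^\tau}\big).
\]
The Leibniz rule, \eqref{e:T} and Lemma~\ref{l:calc} give
\[
\pa^2T_{q^3}\pa\sim T_{q^3}\pa^3+6T_{q^2q_\alpha}\pa^2\sim T_q\pa^3T_{q^2}.
\]
On holomorphic functions $|D|=i\pa$, so $\pa^2\sT_{q^3}|D|\sim-\sT_q|D|^3\sT_{q^2}$. Therefore the entries of $\cL$ satisfy
\[
E_{q^2}\cL_{12}E_{\bar q^2}^{-1}\sim I,\qquad E_{\bar q^2}\cL_{21}E_{q^2}^{-1}\sim-\sigma T_{c^3}\jD^3 .
\]
It follows that the upper right entry of $\cQ_m\cL\cQ_m^{-1}$ is $\sim L$, and the lower left entry is $\sim-L'$, where
\[
L'=\sqrt\sigma\,T_{c^{m-3/2}}\jD^mT_{c^3}\jD^{\frac32-m}T_{c^{-m}} .
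\]
We must compare $L'$ with $L^*\sim\sqrt\sigma\,T_{c^{3/2-m}}\jD^{3/2}T_{c^m}$. By Lemma~\ref{l:calc} and induction, any product of factors $T_{c^{k_i}}$ and $\jD^{r_j}$ is
\[
\sim T_{c^k}\jD^r-n\,T_{c^{k-1}c_\alpha}\pa\jD^{r-2},\qquad k=\sum k_i,\quad r=\sum r_j,
\]
where $n$ is the sum of $r_jk_i$ over the pairs in which $\jD^{r_j}$ stands to the left of $T_{c^{k_i}}$. For both $L'$ and $L^*$ we get $k=r=\frac32$ and $n=\frac32m$. Hence $L'\sim L^*$.
\end{proof}

\section{The energy estimate and the Strichartz estimate}\label{s:linear}

We now study the linear equation
\begin{equation}\label{e:lin}
(\cD+\cL)u=f,\qquad u(0)=u_0 .
\end{equation}
Here $u$ is unrelated to the state that provides the coefficients.

\subsection{The energy estimate}

\begin{proposition}\label{p:energy}
Let $m\in\R$, $u_0\in X^m$ and $f\in L^1X^m$. Then \eqref{e:lin} has a unique solution in $L^\infty X^m$. It belongs to $C([0,T];X^m)$ and satisfies
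\begin{equation}\label{e:energy}
\|u(t)\|_m\le K\exp\Big(C\int_0^t\cB^*\Big)\Big(\|u_0\|_m+\int_0^t\|f\|_m\Big),
\end{equation}
where $K$ depends only on $m$, $\sigma$ and $\|\Lambda\|_{L^\infty L^\infty}$.
\end{proposition}

\begin{proof}
The symmetric part of $T_{b^\sharp}\pa$ has order $0$ and norm $O(\cB)$. By Proposition~\ref{p:sym}, the equation for $U=\cQ_mu$ is therefore
\[
U_t+\ell U_\alpha+\mathcal JU+\mathcal R'U=\cQ_mf,
\]
where $\mathcal J$ is skew-symmetric of order $\frac32$, and $\mathcal R'$ has order $0$ and norm $O(\cB^*)$. All derivatives of $\ell$ of positive order in $\alpha$ are bounded, so its flow solves the transport equation in every $H^k$. If $\mathcal J$ is replaced by $P_{\le n}\mathcal JP_{\le n}$, we obtain a bounded perturbation of that equation. Its solution satisfies
\[
\frac d{dt}\|U\|_{L^2}\le C\cB^*\|U\|_{L^2}+\|\cQ_mf\|_{L^2}
\]
uniformly in $n$. A weak limit gives a solution of \eqref{e:lin} obeying \eqref{e:energy}.

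If $u\in L^\infty X^m$ solves \eqref{e:lin} with $u_0=0$ and $f=0$, then $\cQ_{m-2}u\in L^\infty H^2$. The same $L^2$ computation applies to it directly and gives $u=0$. Finally, data and sources two derivatives smoother give solutions in $L^\infty X^{m+2}$. These lie in $C([0,T];X^m)$ by Duhamel's formula for the flow of $\ell$. Continuity in general follows by density.
\end{proof}

\subsection{Velocity averaging}

\begin{lemma}\label{l:avg}
Let $f(t,x,\nu)$ be real and vanish for $\nu$ outside a bounded interval. Suppose that $f,f_x\in L^\infty L^2$ and
\[
f_t+\big(\nu+V(t,x)\big)f_x=e\in L^1L^2,
\]
where $V$ is real, $V_x\in L^1L^\infty$ and $V(\cdot,0)\in L^1$. Then $\varrho=\int f\,d\nu$ satisfies, with an absolute constant,
\[
\|\varrho\|_{L^2H^{1/2}}^2\lesssim\|\varrho\|_{L^2L^2}^2+\|f\|_{L^\infty L^2}\Big(\|f\|_{L^\infty L^2}+\|e\|_{L^1L^2}+\|V_x\|_{L^1L^\infty}\|(f,f_x)\|_{L^\infty L^2}\Big).
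\]
\end{lemma}

\begin{proof}
We may assume that $f$ has compact support in $x$. Indeed, the additional source term produced by a factor $\chi(x/n)$ tends to $0$ in $L^1L^2$ by dominated convergence.

Let $H_\nu$ be the Hilbert transform in $\nu$, and put $S=-\partial_x\langle D_x\rangle^{-1}$ and $\Gamma=SH_\nu$. Then $\Gamma$ is bounded and self-adjoint on $L^2(dx\,d\nu)$. Since $[H_\nu,\nu]f=-\varrho/\pi$ and $S\partial_x=\langle D_x\rangle-\langle D_x\rangle^{-1}$,
\[
\frac d{dt}\langle\Gamma f,f\rangle=\frac1\pi\big(\|\varrho\|_{H^{1/2}}^2-\|\varrho\|_{H^{-1/2}}^2\big)+2\langle\Gamma f,e\rangle+\langle V_x\Gamma f,f\rangle-\langle H_\nu[S,V]f_x,f\rangle .
\]
If $k$ is the kernel of $S$, then $xk(x)$ is a multiple of the Fourier transform of $\langle\xi\rangle^{-3}$, hence integrable. So $[S,V]$ is bounded on $L^2$ by $C\|V_x\|_{L^\infty}$. Now integrate in time.
\end{proof}

\subsection{The Strichartz estimate}
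We first treat one dyadic piece of a scalar equation.

\begin{proposition}\label{p:dyadic}
Let $\ub$ and $c$ be any real functions on $[0,T]\times\R$ with $\ub(\cdot,0)\in L^1$ and
\[
M^{-1}\le c\le M,\qquad |c_\alpha|\le M,\qquad \|\ub_\alpha\|_{L^1L^\infty}+\|c_t+\ub c_\alpha\|_{L^1L^\infty}\le M .
\]
Let $\lambda\ge1$, and let $U$ have spectrum in $[\lambda/2,2\lambda]$ or in $[-2\lambda,-\lambda/2]$ and solve
\[
U_t+\ub U_\alpha-ic^{3/2}|D|^{3/2}U=F.
\]
Then, for every $0<\tau<\frac12$,
\[
\|U\|_{L^2L^\infty}\lesssim_{M,\tau}\lambda^{\frac14+\tau}\cN,\qquad \cN:=\|U\|_{L^\infty L^2}+\lambda^{-\frac12}\|F\|_{L^1L^2}.
\]
\end{proposition}

\begin{proof}
By reflection we may take the frequencies positive, and by Bernstein's inequality we may take $\lambda$ large. Put $\mu=\lambda^{1/2}$ and $J_n=[(nM)^{-1},nM]$.

\emph{Step 1: arclength.} Let $x=\int_0^\alpha c^{-1}$, with inverse $\alpha=\vartheta(t,x)$, and let $\phi=U\circ\vartheta$. Then $\partial_t+\ub\pa$ becomes $\partial_t+V\partial_x$, where $V(\cdot,0)\in L^1$ and
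\[
V_x=\Big(\ub_\alpha-\frac{c_t+\ub c_\alpha}c\Big)\circ\vartheta,\qquad \|V_x\|_{L^1L^\infty}\lesssim1 .
\]
Also $\|\phi\|_{L^\infty L^2}\lesssim\cN$ and $\|\phi_x\|_{L^\infty L^2}\lesssim\lambda\cN$. We claim that, for $\psi\in C_c^\infty$ and $\alpha=\vartheta(x)$,
\begin{equation}\label{e:change}
\psi(D/\lambda)\phi(x)=\frac1{2\pi}\int e^{i\alpha\eta}\psi\big(c(\alpha)\eta/\lambda\big)\hat U(\eta)\,d\eta+O\big(\lambda^{-1}U^*(\alpha)\big),
\end{equation}
where $U^*=\lambda\langle\lambda\,\cdot\rangle^{-2}*|U|$. Indeed, the left side is $\int\lambda\check\psi(\lambda x')U(\vartheta(x-x'))\,dx'$. The main term on the right is obtained by replacing $\vartheta(x-x')$ with $\alpha-c(\alpha)x'$. These two points are $O(x'^2)$ apart and lie within $M|x'|$ of $\alpha$. Since $U$ is the convolution of itself with a Schwartz kernel of width $\lambda^{-1}$, we have $|U_\alpha|\lesssim\lambda\langle\lambda x'\rangle^2U^*(\alpha)$ between them. This proves \eqref{e:change}.

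Choose $\psi_0\in C_c^\infty$ supported in $J_4$ and equal to $1$ on $J_2$. Choose $\psi_1\in C_c^\infty$ equal to $\xi^{3/2}$ on $J_{16}$, and let $\omega(\xi)=\lambda^{3/2}\psi_1(\xi/\lambda)$. For large $\lambda$, \eqref{e:change} with these two functions gives
\begin{gather}
\|U\|_{L^\infty}\lesssim\|\psi_0(D/\lambda)\phi\|_{L^\infty},\label{e:sup}\\
\phi_t+V\phi_x-i\omega(D)\phi=\tilde F,\qquad \|\tilde F\|_{L^1L^2}\lesssim\mu\cN.\notag
\end{gather}

\emph{Step 2: wave packets.} Fix $\theta\in C_c^\infty(-1,1)$ with integral $1$. For $\xi\in\lambda J_8$ let
\[
\theta_\xi=\theta\big((D-\xi)/\mu\big),\qquad \phi_\xi=\theta_\xi\phi .
\]
Write $\|\cdot\|$ for the norm of $L^2(dx\,d\xi/\mu)$. Then $\|\phi_\xi\|\lesssim\cN$ and $\|(D-\xi)\phi_\xi\|\lesssim\mu\cN$. With $\nu=-\omega'(\xi)=-\frac32\xi^{1/2}$, we have
\begin{equation}\label{e:packet}
\big(\partial_t+(\nu+V)\partial_x\big)\phi_\xi=i\big(\omega(\xi)-\xi\omega'(\xi)\big)\phi_\xi+e_\xi,
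\end{equation}
where
\[
e_\xi=\theta_\xi\tilde F+i\big(\omega(D)-\omega(\xi)-\omega'(\xi)(D-\xi)\big)\phi_\xi+[V,\theta_\xi]\phi_x .
\]
The first term has norm $O(\|\tilde F\|_{L^2})$. The second has norm $O(\mu\cN)$, since $|\omega''|\lesssim\mu^{-1}$. The third equals
\[
\int e^{i\xi x'}\big(V(x)-V(x-x')\big)\mu\check\theta(\mu x')\phi_x(x-x')\,dx' .
\]
By Plancherel's theorem in $\xi$, its norm is $O(\mu^{-1}\|V_x\|_{L^\infty}\|\phi_x\|_{L^2})$. Altogether, $\int_0^T\|e_\xi\|\,dt\lesssim\mu\cN$.

\emph{Step 3: discarding the phase.} We use $\nu$ as a variable in place of $\xi$. It ranges over an interval of length $O(\mu)$, and $|d\nu|\approx d\xi/\mu$. Let $f=|\phi_\xi|$ on this interval and $f=0$ elsewhere. The first term on the right of \eqref{e:packet} does not affect the modulus. Hence, almost everywhere,
\[
|f_t+(\nu+V)f_x|\le|e_\xi|,\qquad |f_x|\le|(D-\xi)\phi_\xi| .
\]
By the Cauchy--Schwarz inequality, $\varrho=\int f\,d\nu$ satisfies $\|\varrho\|_{L^\infty L^2}\lesssim\mu^{1/2}\cN$ and $\|\varrho\|_{L^\infty H^1}\lesssim\mu^{3/2}\cN$. Lemma~\ref{l:avg} gives $\|\varrho\|_{L^2H^{1/2}}\lesssim\mu^{1/2}\cN$. By interpolation,
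\[
\|\varrho\|_{L^2L^\infty}\lesssim\|\varrho\|_{L^2H^{1/2+\tau}}\lesssim\mu^{\frac12+2\tau}\cN=\lambda^{\frac14+\tau}\cN .
\]
Finally, $\psi_0(D/\lambda)\phi=\psi_0(D/\lambda)\int_{\lambda J_8}\phi_\xi\,d\xi/\mu$. So \eqref{e:sup} gives $\|U\|_{L^\infty}\lesssim\|\varrho\|_{L^\infty}$.
\end{proof}

\begin{proposition}\label{p:str}
If $\int_0^T\cB^*\le1$, then solutions of \eqref{e:lin} satisfy
\[
\|u\|_{L^2(C_*^{5/2+\epsilon}\times C_*^{1+\epsilon})}\lesssim\|u\|_{L^\infty X^s}+\|f\|_{L^1X^s}.
\]
\end{proposition}

\begin{proof}
Normalize the right side to $1$. Let $(U_1,U_2)=\cQ_su$ and $U=U_1+iU_2$. Both $L$ and $L^*$ differ from $\sqrt\sigma\,T_{c^{3/2}}|D|^{3/2}$ by operators of order $\frac12$ and norm $O(1)$. By Proposition~\ref{p:sym},
\[
\|U\|_{L^\infty L^2}+\big\|(\cD-i\sqrt\sigma\,T_{c^{3/2}}|D|^{3/2})U\big\|_{L^1H^{-1/2}}\lesssim1 .
\]
Apply $\nP P_k$ or $\bar\nP P_k$, with $k\ge1$ and $\lambda=2^k$. Its commutator with $\cD$ is $O(\cB)$ on $L^2$, as in the proof of Proposition~\ref{p:sym}. Its commutator with the dispersive term is $O(\lambda^{1/2})$. We may then replace paraproducts by products at the same cost, since $(p-T_p)P_k$ is $O(\lambda^{-1}\|p\|_{W^{1,\infty}})$ on $L^2$.

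We have $\|\ub_\alpha\|_{L^\infty}+\|c_t+\ub c_\alpha\|_{L^\infty}\lesssim\cB^*$, because $\ub-\gamma h$ and $c_\alpha$ are bounded. So Proposition~\ref{p:dyadic} applies, with $\sigma^{1/3}c$ in place of $c$. It gives $\|P_kU\|_{L^2L^\infty}\lesssim2^{k(1/4+\tau)}$, and for $k=0$ this is Bernstein's inequality. Choose $\tau<s-\frac54-\epsilon$ and sum in $k$. Then $U$ is bounded in $L^2C_*^{1+\epsilon-s}$. Applying $\cQ_s^{-1}$ finishes the proof.
\end{proof}

\section{Local well-posedness}\label{s:cauchy}

We now prove Theorem~\ref{t:main}. Define $h$ by \eqref{e:h}, and let $u_0=(y_0-h_0,\Im R_0)$. Its $X^s$ norm is bounded in terms of $A_0$.

\subsection{Existence of solutions}\label{s:exist}
Choose $n_0=n_0(A_0)$ so that, for $n\ge n_0$, replacing $u_0$ by $P_{\le n}u_0$ changes $\W_0$ by at most $(4A_0)^{-1}$ in $L^\infty$. Set $u^{n_0}(t)=(P_{\le n_0}u_0)\circ\Phi_t^{-1}$ and iterate:
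\[
\dot u^{n+1}+\cM_nu^{n+1}=G_n,\qquad u^{n+1}(0)=P_{\le n+1}u_0 .
\]
The index $n$ marks quantities computed from $(h,u^n)$.

\emph{Uniform bounds.} We choose $A,A_1,A_2,T$, in this order and depending only on $A_0$, so that
\begin{equation}\label{e:ind}
\|u^n\|_{L^\infty X^s}\le A,\qquad \|\cB_n\|_{L^2}\le A_1,\qquad \|\dot\W^n\|_{L^2L^\infty}\le A_2
\end{equation}
for all $n$. For $n=n_0$ this holds if the three constants are large, by \eqref{e:Wdot}. As $T$ is chosen last, $\eta=T^{1/2}(A_1+A_2)$ can be made as small as we wish in terms of $A$.

Assume \eqref{e:ind} for some $n$. Then $\int_0^T\cB_n^*\le\eta$, and
\[
\|\W^n(t)\circ\Phi_t-\W_0\|_{L^\infty}\le(4A_0)^{-1}+\eta\le(2A_0)^{-1}.
\]
So $(1+\W^n(t)\circ\Phi_t)/(1+\W_0)$ stays within $\frac12$ of $1$. By the argument principle $\W^n(t)$ is nondegenerate, and $\|\Lambda^n(t)\|_{L^\infty}\le\|\Lambda_0\|_{L^\infty}+1$. Thus $(h,u^n)$ is a state if $A\ge2A_0$, and the constant $K$ in \eqref{e:energy} does not depend on $A$. Proposition~\ref{p:energy} defines $u^{n+1}$, which by induction is continuous with values in every $X^m$. By \eqref{e:G},
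\[
\|u^{n+1}\|_{L^\infty X^s}\le Ke^{C(A)\eta}\big(\|u_0\|_s+C(A)\eta\big)\le A,
\]
provided that $A\ge2K\|u_0\|_s+1$ and $\eta$ is small. Proposition~\ref{p:str} now gives $\|\cB_{n+1}\|_{L^2}\le C(A)$, which fixes $A_1$. The first row of the equation and \eqref{e:Wdot} give
\begin{equation}\label{e:Wdot2}
\|\dot\W^{n+1}\|_{L^\infty}\le C(A)(\cB_n+\cB_{n+1}),
\end{equation}
which fixes $A_2$. This proves \eqref{e:ind}.

\emph{Convergence.} For $n>n_0$ put
\[
a_n=2^{-n}\|u^n\|_{L^\infty X^{s+1}}+2^{n(s+\frac12)}\|u^n-u^{n-1}\|_{L^\infty X^{-1/2}},\qquad
e_n=2^{-n}\big(1+\|P_{\le n+1}u_0\|_{s+1}\big).
\]
The sequence $(e_n)$ is square summable, and as an element of $\ell^2$ it depends continuously on $u_0\in X^s$. The difference $u^{n+1}-u^n$ solves \eqref{e:lin} with the coefficients of $u^n$, data $P_{n+1}u_0$, and source
\[
G_n-G_{n-1}-(\cM_n-\cM_{n-1})u^n .
\]
Use \eqref{e:energy} and \eqref{e:G} with $m=-\frac12$ for this difference, and with $m=s+1$ for $u^{n+1}$. For small $\eta$ we obtain $a_{n_0+1}\lesssim1$ and
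\[
a_{n+1}\le Ce_n+C\eta a_n\le Ce_n+\tfrac12a_n .
\]
Hence
\begin{equation}\label{e:an}
a_n\lesssim2^{-n}+\sum_{n_0<j<n}2^{j-n}e_j,
\end{equation}
and $(a_n)$ is square summable. The two norms in $a_n$ give
\[
\|P_k(u^{n+1}-u^n)\|_{L^\infty X^s}\lesssim2^{-|k-n|}(a_n+a_{n+1}).
\]
By Young's inequality for sequences, $u^n$ converges in $C([0,T];X^s)$ to a limit $u$, and
\begin{equation}\label{e:tail}
\|u-u^n\|_{L^\infty X^s}^2\lesssim\sum_{j\ge n}a_j^2 .
\end{equation}
The limit is a state, and $\|\cB\|_{L^2}\le A_1$ by Fatou's lemma. By \eqref{e:G} it solves \eqref{e:para}, and so it gives the required solution of \eqref{e:WR}.

\emph{Regularity.} If $u_0\in X^m$ with $m\ge s$, then \eqref{e:energy}, \eqref{e:G} and the Cauchy--Schwarz inequality give
\[
\|u^{n+1}(t)\|_m^2\le C_m\Big(1+\|u_0\|_m^2+\int_0^t\|u^n\|_m^2\Big).
\]
By induction the iterates are uniformly bounded in $L^\infty X^m$, and so is $u$. If this holds for all $m$, then interpolation shows that $u\in C([0,T];X^m)$ for all $m$. This proves (1).

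\subsection{Uniqueness}
The preceding estimates hold for every smaller value of $\epsilon$, so we use them with $\epsilon=\epsilon'$. Consider a solution in the class of (3). Then $z=y-h$ solves
\[
z_t+\ub z_\alpha+\gamma h_\alpha z=-\Im R-(\ub-\gamma y)h_\alpha .
\]
By Lemma~\ref{l:comm}, $\ub-\gamma y$ is bounded and $\ub_\alpha\in L^1L^\infty$. The right side thus lies in $L^\infty L^2$, and integration along the flow of $\ub$ gives $z\in L^\infty L^2$. So $(h,u)$ is a state for some $A$, and it solves \eqref{e:para}. As in \eqref{e:Wdot2}, we have $\cB^*\lesssim\cB\in L^1$.

The difference of two such solutions with the same data solves \eqref{e:lin} with zero data and source $\delta G-(\delta\cM)u$. By \eqref{e:energy} and \eqref{e:G}, $d(t)\lesssim\int_0^t\cB d$. Gronwall's inequality gives $d=0$. If $s>\frac32$, Sobolev embedding places every solution in $C([0,T];\cH^s)$ in this class for small $\epsilon'$. This proves (3).

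\subsection{Continuous dependence on the data}
Take a convergent sequence of data. Let $(h_j,u_j)$ be the corresponding solutions, and let $(h,u)$ be the solution with the limiting data. From now on the index $j$ refers to this sequence. We have $u_j(0)\to u(0)$ in $X^s$. The maps $\Phi_t$ associated with the data are uniformly bi-Lipschitz and converge locally uniformly. By \eqref{e:h} and the density of $C_c$ in $L^2$, it follows that $h_j\to h$ locally uniformly and $\pa h_j\to\pa h$ in $C([0,T];L^2)$. By interpolation, the latter convergence holds in every $C([0,T];H^k)$.

We first show that $u_j\to u$ in $L^\infty X^{-1/2}$. Since $h_j-h$ may be unbounded, we compare $u_j$ with $\chi_nu$, where $\chi_n=\chi(\alpha/n)$. A direct computation gives
\[
(\cD_j+\cL_j)(u_j-\chi_nu)=G_j-G-(\cM_j-\cM)u+r_{j,n},
\]
where
\[
r_{j,n}=(1-\chi_n)(G-\cM u)+\cM_j\big((1-\chi_n)u\big)-\gamma h\chi_n'u-\gamma(h_j-h)(\chi_nu)_\alpha .
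\]
The operators $\cM_j:X^1\to X^{-1/2}$ are uniformly bounded, and $\|h\chi_n'\|_{W^{1,\infty}}=O(n^{-1/2})$. So the first three terms tend to $0$ in $L^1X^{-1/2}$ as $n\to\infty$, uniformly in $j$. For fixed $n$, the last term tends to $0$ as $j\to\infty$. By \eqref{e:energy}, \eqref{e:G} and Gronwall's inequality,
\begin{align*}
\|u_j-u\|_{L^\infty X^{-1/2}}\lesssim{}&\|u_j(0)-u(0)\|_{-1/2}+\|\pa(h_j-h)\|_{L^\infty H^2}\\
&+\|(1-\chi_n)u\|_{L^\infty X^{-1/2}}+\|r_{j,n}\|_{L^1X^{-1/2}} .
\end{align*}
Letting $j\to\infty$ and then $n\to\infty$ gives the convergence in $L^\infty X^{-1/2}$.

It remains to control the high frequencies. Let $u_j^n$ be the iterates of Section~\ref{s:exist} for the $j$th data. The corresponding sequences $(e_n)$ converge in $\ell^2$, so their tails are uniformly small. By \eqref{e:an} and \eqref{e:tail}, $u_j^n\to u_j$ in $L^\infty X^s$ uniformly in $j$, and $\|u_j^n\|_{L^\infty X^{s+1}}\lesssim2^n$. Therefore
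\[
\lim_{k\to\infty}\ \sup_j\|(I-P_{\le k})u_j\|_{L^\infty X^s}=0 .
\]
Together with the convergence in $L^\infty X^{-1/2}$, this gives $u_j\to u$ in $C([0,T];X^s)$. Since $\W=2i\nP(h+z)_\alpha$ and $R=2i\nP v$, this proves (2) and completes the proof of Theorem~\ref{t:main}. \qed

\end{document}
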